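\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=32mm, left=30mm, right=30mm]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title[Every possible set of sofic mean dimensions]{Hard-Core Systems Realize Every Possible Set of Sofic Mean Dimensions}
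\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Liu found a mixing action of $F_2$ with two different positive sofic mean dimensions. We determine all sets of nonnegative values that the sofic mean dimension of one action of $F_2$ can take. A nonempty set $\Omega\subseteq[0,\infty]$ occurs if and only if it has a largest element and $\Omega\cap[0,\infty)$ is an interval. It is then realized by a free, topologically mixing action. In particular, $[0,\infty]$ and $\{0,\infty\}$ occur.

The same classification holds for every finitely generated nonamenable linear group over a number field, and for every nonamenable free product of two nontrivial sofic groups. All our examples are hard-core systems. We also construct a nonamenable sofic group over which each hard-core system has only one sofic mean dimension.
\end{abstract}

\maketitle

\section{Introduction}

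Mean dimension counts the continuous parameters of a dynamical system per group element. It is due to Gromov \cite{Gro}, and its theory for amenable groups was built by Lindenstrauss and Weiss \cite{LW}. For an action of a sofic group $G$ on a compact metrizable space $X$, Li \cite{Li} defined a number $\mdim_\Sigma(X)\in\{-\infty\}\cup[0,\infty]$ for each sofic approximation $\Sigma$ of $G$. The value $-\infty$ only says that $X$ has no microstates along $\Sigma$. We study the \emph{spectrum}
\[
\Spec(X)=\{\mdim_\Sigma(X):\Sigma\text{ a sofic approximation of }G\}\cap[0,\infty].
\]

For amenable $G$ the spectrum is a single point \cite{Li,JQ}. Answering \cite[Remark 2.7]{Li}, Li and Liu \cite{LL} showed that the spectrum of the mixing subshift
\[
X_{\rm hc}=\{x\in[0,1]^{F_2}:x_gx_{ga}=x_gx_{gb}=0\text{ for all }g\in F_2\}
\]
contains $1/2$ and a number in $[1/5,9/20]$. They identified $\mdim_\Sigma(X_{\rm hc})$ with an independence ratio, and compared bipartite graphs with random ones. Pinke and Thom \cite{PT} have since exhibited a similar gap between independence ratios for $\mathrm{PGL}_4(\Z)$. For sofic entropy, two positive values were obtained by Airey, Bowen and Lin \cite{ABL}. Earlier, Carderi \cite{Car} had used results of Ab\'ert and Elek \cite{AE} to show that a profinite action can have entropy $0$ or $-\infty$ according to the approximation. The purpose of this paper is to find all possible spectra, for $F_2$ and for many other groups.

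We work with a class of systems containing $X_{\rm hc}$. Let $G$ act on $[0,1]^{G\times\N}$ by $(hx)_{g,i}=x_{h^{-1}g,i}$, and let $Y$ be a zero-dimensional compact metrizable $G$-space. A nonempty closed invariant set $X\subseteq Y\times[0,1]^{G\times\N}$ is a \emph{hard-core system} if
\begin{equation}\label{eq:hc}
(y,x)\in X\ \text{ and }\ \supp x'\subseteq\supp x
\quad\Longrightarrow\quad (y,x')\in X .
\end{equation}
Put $\nu(y,x)=|\{i:x_{e,i}>0\}|$. Let $M_\Sigma(X)$ be the set of limits of empirical measures of microstates (see Section \ref{sec2}). We first extend the mean dimension formula of \cite[Theorem 1.1]{LL}. Throughout, $G$ is a countably infinite sofic group and $\sup\varnothing=-\infty$.

\begin{theorem}[Dimension formula]\label{thm:formula}
For every hard-core system $X$ and every sofic approximation $\Sigma$,
\[
\mdim_\Sigma(X)=\sup_{\mu\in M_\Sigma(X)}\int\nu\,d\mu .
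\]
\end{theorem}

Call $\Omega\subseteq[0,\infty]$ \emph{admissible} if it has a largest element and $\Omega\cap[0,\infty)$ is an interval, possibly a point or empty. The next two theorems are the main result.

\begin{theorem}[Shape of the spectrum]\label{thm:shape}
For every continuous action of $G$ on a compact metrizable space $X$, the set $\Spec(X)$ is empty or admissible.
\end{theorem}

\begin{theorem}[Realization]\label{thm:main}
Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G$ is a finitely generated nonamenable subgroup of $\GL_d(\overline\Q)$, or
\item $G=A*B$ for nontrivial countable sofic groups $A,B$, not both of order two.
\end{enumerate}
Then every admissible set $\Omega$ is the spectrum of a free, topologically mixing hard-core system $X$. If $\Omega$ has a least element, $X$ can be chosen so that $\mdim_\Sigma(X)$ is never $-\infty$. For admissible sets with a least element, the same conclusions hold when
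\begin{enumerate}[label=\textup{(\alph*)},start=3]
\item $G$ is finitely generated, its nontrivial conjugacy classes are infinite, and it has property $(\tau)$ with respect to a chain of finite-index normal subgroups with trivial intersection.
\end{enumerate}
In cases \textup{(a)} and \textup{(c)}, every value in $\Omega$ is attained by a homomorphic sofic approximation.
\end{theorem}

Thus one free mixing action of $F_2$ has every number in $[0,\infty]$ as a sofic mean dimension, while another has exactly the two values $0$ and $\infty$. Case (a) includes hyperbolic surface groups and $\SL_d(\Z)$ for $d\ge2$. It shows that an infinite finitely generated subgroup of $\GL_d(\overline\Q)$ is amenable if and only if the sofic mean dimension of its actions never depends on the approximation. Case (c) includes all residually finite Kazhdan groups whose nontrivial conjugacy classes are infinite.

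To prove Theorem \ref{thm:main}, we find infinitely many finite actions of a subgroup of $G$ which can be built into a sofic approximation or excluded from it at will. Exclusion comes from expansion, as in \cite{AE,Car}. The system $X$ records which finite actions are present, and this record fixes the density of free coordinates. To make $X$ mixing, we let it break its rules on a set of sites which, by a paradoxical matching, has density zero for every invariant measure.

One might expect hard-core systems to work for every nonamenable sofic group, since sofic approximations of nonamenable groups are not unique up to conjugacy \cite{ES}; see also \cite{HK}. This is false.

\begin{theorem}[Nonamenability does not suffice]\label{thm:rigid}
There is a countable sofic group $G$ containing $F_2$ such that, for every compact metrizable $G$-space $X$, the set $M_\Sigma(X)$ does not depend on $\Sigma$. In particular, every hard-core system over $G$ has only one sofic mean dimension.
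\end{theorem}

Theorem \ref{thm:rigid} uses the flexible stability of $\SL_d(\Z)$, proved in the recent preprint \cite{St}. The other theorems do not use it. We leave two questions open. The first is whether every nonamenable sofic group has some action, not necessarily hard-core, with two sofic mean dimensions. The second is whether $-\infty$ can be avoided in Theorem \ref{thm:main} when $\Omega$ has no least element.

Section \ref{sec2} fixes notation. Section \ref{sec3} proves Theorem \ref{thm:formula} and constructs mixing systems with prescribed mean dimension. Theorems \ref{thm:shape}, \ref{thm:main} and \ref{thm:rigid} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}.

\section{Preliminaries}\label{sec2}

\subsection{Sofic approximations}

We write $\N=\{1,2,\dots\}$. A \emph{model} is a map $\sigma:G\to\Sym(V)$ with $V$ finite and $\sigma(e)=\mathrm{id}$. The disjoint union of two models is $\sigma\sqcup\sigma'$, and $k\sigma$ is the disjoint union of $k$ copies of $\sigma$.

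For a sequence of models $\Sigma=(\sigma_n:G\to\Sym(V_n))$ with $|V_n|\to\infty$, the phrase \emph{for almost all $v$} means for all but $o(|V_n|)$ points $v\in V_n$. The sequence is a \emph{sofic approximation} if, for all $s,t\in G$ and $g\ne e$, we have $\sigma_n(st)v=\sigma_n(s)\sigma_n(t)v$ and $\sigma_n(g)v\ne v$ for almost all $v$. It is \emph{homomorphic} if every $\sigma_n$ is a homomorphism.

\subsection{Sofic mean dimension}

A \emph{$G$-space} is a nonempty compact metrizable space $X$ with a continuous action of $G$. It is \emph{free} if $gx\ne x$ for all $x$ and all $g\neq e$. It is \emph{topologically mixing} if any two nonempty open sets $O,O'$ satisfy $gO\cap O'\ne\varnothing$ for all but finitely many $g$.

Fix a compatible metric $\rho\le1$ on $X$. For $\varphi,\psi\in X^V$ put $\rho_2(\varphi,\psi)^2=|V|^{-1}\sum_v\rho(\varphi(v),\psi(v))^2$. For a nonempty finite $F\subseteq G$ and $\delta>0$, let
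\[
\Map(F,\delta,\sigma)=\{\varphi\in X^V:\rho_2(\varphi\circ\sigma(s),s\varphi)\le\delta\text{ for all }s\in F\}.
\]
For a finite open cover $\alpha$, let $D(\alpha)+1$ be the least multiplicity of a finite open refinement of $\alpha$. For a finite open cover $\cU$ of $X$, set
\[
\bar D(\cU,F,\delta,\sigma)=|V|^{-1}D\bigl(\cU^V|_{\Map(F,\delta,\sigma)}\bigr),
\]
with value $-\infty$ if $\Map(F,\delta,\sigma)$ is empty. Following \cite{Li}, define
\[
\mdim_\Sigma(X,\cU)=\inf_{F,\delta}\limsup_{n\to\infty}\bar D(\cU,F,\delta,\sigma_n),
\qquad
\mdim_\Sigma(X)=\sup_\cU\mdim_\Sigma(X,\cU).
\]

A continuous map is \emph{$\alpha$-compatible} if each of its fibers lies in a member of $\alpha$. We use the following facts from \cite[Section 2 and Lemma 3.2]{LW}.

\begin{lemma}\label{lem:LW}
Let $\alpha$ be a finite open cover of a compact metrizable space $M$.
\begin{enumerate}[label=\textup{(\roman*)}]
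\item $D(\alpha)\le m$ if and only if there is an $\alpha$-compatible map from $M$ to a compact polyhedron of dimension at most $m$. Hence $D$ does not increase under pullback and is subadditive under products.
\item If $M=[0,1]^m$ and no member of $\alpha$ meets two opposite faces, then $D(\alpha)\ge m$.
\end{enumerate}
\end{lemma}

\subsection{Empirical measures}

A \emph{microstate sequence} is a sequence $\varphi_n:V_n\to X$, defined for infinitely many $n$, with $\rho_2(\varphi_n\circ\sigma_n(s),s\varphi_n)\to0$ for all $s\in G$. We say that $\Sigma$ \emph{models} $X$ if some microstate sequence is defined for all $n$.

Put $\mu_\varphi=|V|^{-1}\sum_v\delta_{\varphi(v)}$, and let $M_\Sigma(X)$ be the set of weak$^*$ limits of $\mu_{\varphi_n}$ over microstate sequences. This is a compact set of invariant measures, and it is empty exactly when $\mdim_\Sigma(X)=-\infty$. The following facts are immediate from compactness and diagonal arguments.
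\begin{enumerate}[label=(M\arabic*)]
\item For continuous $f:X\to\mathbb R$,
\[
\inf_{F,\delta}\limsup_{n\to\infty}\sup_{\varphi\in\Map(F,\delta,\sigma_n)}\int f\,d\mu_\varphi=\sup_{\mu\in M_\Sigma(X)}\int f\,d\mu .
\]
\item If $\Sigma$ models $Z$, then $M_\Sigma(X\times Z)$ projects onto $M_\Sigma(X)$. If $\Sigma$ models each of countably many $G$-spaces, it models their product.
\item Let $Q$ be finite, and let a subshift $Y\subseteq Q^G$ be the intersection of clopen sets $C_1,C_2,\dots$. Suppose that maps $\ell_n:V_n\to Q$ are given and that, for each $i$, the name $(\ell_n(\sigma_n(g^{-1})v))_{g\in G}$ lies in $C_i$ for almost all $v$. Then $\Sigma$ models $Y$: replace each name by a nearest point of $Y$.
\end{enumerate}

The next lemma is standard in sofic entropy theory, and its idea goes back to \cite{Bow}.

\begin{lemma}[Measurable factors]\label{lem:borel}
Let $\mu\in M_\Sigma(X)$, and let $p:X\to X'$ be a Borel map to a $G$-space which is equivariant $\mu$-almost everywhere. Then $p_*\mu\in M_\Sigma(X')$.
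\end{lemma}

\begin{proof}
Take a microstate sequence with $\mu_{\varphi_n}\to\mu$. Fix a finite set $F\ni e$ and $\eta>0$. By Lusin's theorem there is a compact set $C$ with $\mu(C)>1-\eta$ such that $p|_{FC}$ is continuous and $p(gx)=gp(x)$ for $g\in F$, $x\in C$. Every neighborhood of $C$ eventually has $\mu_{\varphi_n}$-measure above $1-\eta$. After moving the values of $\varphi_n$ by $o(1)$, we may therefore assume $\mu_{\varphi_n}(C)>1-\eta$.

Put $\psi_n=p\circ\varphi_n$. Uniform continuity on $FC$ gives $\limsup\rho_2(\psi_n\circ\sigma_n(g),g\psi_n)\le\sqrt{2\eta}$ for $g\in F$. For continuous $f:X'\to[-1,1]$, a Tietze extension of $f\circ p|_C$ shows that $\limsup|\int f\,d\mu_{\psi_n}-\int f\,dp_*\mu|\le4\eta$. Now let $F\uparrow G$ and $\eta\downarrow0$, and diagonalize.
\end{proof}

\section{The properties of hard-core systems}\label{sec3}

Let $X$ be a hard-core system. For $\varphi\in X^V$ we write $\varphi(v)=(y(v),x(v))$.

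\subsection{The lower bound}

We adapt the cube of microstates from \cite{LL}.

\begin{proposition}\label{prop:lower}
If $\mu\in M_\Sigma(X)$, then $\mdim_\Sigma(X)\ge\int\nu\,d\mu$.
\end{proposition}

\begin{proof}
Let $c<\int\nu\,d\mu$. Choose $L\in\N$ and $\tau>0$ with $\sum_{i\le L}\mu(x_{e,i}>\tau)>c$. Take a microstate sequence with $\mu_{\varphi_n}\to\mu$. For large $n$, the set
\[
I_n=\{(v,i):i\le L,\ x(v)_{e,i}>\tau\}
\]
has more than $c|V_n|$ elements. For $z\in[0,1]^{I_n}$ define $\varphi_n^z(v)=(y(v),x^z(v))$ by
\[
x^z(v)_{g,i}=
\begin{cases}
z(\sigma_n(g^{-1})v,i),&\text{if }(\sigma_n(g^{-1})v,i)\in I_n\text{ and }x(v)_{g,i}>0,\\
x(v)_{g,i},&\text{otherwise.}
\end{cases}
\]
By \eqref{eq:hc}, $z\mapsto\varphi_n^z$ is a continuous map into $X^{V_n}$.

Fix $s,g\in G$ and $i\in\N$. For almost all $v$, the point $v'=\sigma_n(g^{-1})\sigma_n(s)v$ equals $\sigma_n(g^{-1}s)v$, and both numbers
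\[
x(\sigma_n(s)v)_{g,i},\qquad (sx(v))_{g,i}=x(v)_{s^{-1}g,i}
\]
are within $\tau$ of $x(v')_{e,i}$. If $(v',i)\in I_n$, both are positive and both are replaced by $z(v',i)$. Otherwise neither is changed. Hence, for any $F$ and $\delta$, all the maps $\varphi_n^z$ lie in $\Map(F,\delta,\sigma_n)$ once $n$ is large.

Let $\cU$ be the join, over $i\le L$, of the covers by $\{x_{e,i}<2/3\}$ and $\{x_{e,i}>1/3\}$. We have $x^z(v)_{e,i}=z(v,i)$ on $I_n$, so no member of the pullback of $\cU^{V_n}$ meets two opposite faces of $[0,1]^{I_n}$. Lemma \ref{lem:LW} gives $\mdim_\Sigma(X,\cU)\ge c$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
We have $\mdim_\Sigma(X)\le\sup_{\mu\in M_\Sigma(X)}\int\nu\,d\mu$.
\end{proposition}

\begin{proof}
Fix a finite open cover $\cU$. By the Lebesgue number lemma there are a clopen partition of $Y$, a finite set $E\subseteq G$, $L\in\N$ and $\tau>0$ with the following property. If a subset of $X$ lies over one cell of the partition, and each $x_{g,i}$ with $g\in E$, $i\le L$ varies by at most $3\tau$ on it, then it lies in a member of $\cU$.

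Put $\theta(t)=\operatorname{sign}(t)\max(|t|-\tau,0)$. To $\varphi\in X^V$ assign the cells of the points $y(v)$ and the numbers
\[
\theta\bigl(x(v)_{e,i}\bigr),\qquad
\theta\bigl(x(v)_{g,i}-x(\sigma(g^{-1})v)_{e,i}\bigr)
\qquad(v\in V,\ g\in E,\ i\le L).
\]
On a fiber of this continuous map, each $x(v)_{g,i}$ with $g\in E$, $i\le L$ varies by at most $3\tau$. So the map is $\cU^V$-compatible.

Let $f=\sum_{i\le L}\min(1,x_{e,i}/\tau)$. It is continuous and $f\le\nu$. At most $|V|\int f\,d\mu_\varphi$ numbers of the first kind are nonzero. Given $\eta>0$, take $F\supseteq E^{-1}$ and $\delta$ small. By uniform continuity and Chebyshev's inequality, at most $\eta|V|$ numbers of the second kind are nonzero when $\varphi\in\Map(F,\delta,\sigma)$. The image of $\Map(F,\delta,\sigma)$ thus lies in a finite union of coordinate cubes, and Lemma \ref{lem:LW} gives
\[
\bar D(\cU,F,\delta,\sigma)\le\eta+\sup_{\varphi\in\Map(F,\delta,\sigma)}\int f\,d\mu_\varphi .
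\]
Apply (M1) and let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Combine Propositions \ref{prop:lower} and \ref{prop:upper}.
\end{proof}

\subsection{Prescribing the density of free coordinates}

\begin{lemma}\label{lem:Z}
There is a free, topologically mixing, zero-dimensional $G$-space $Z$ which is modelled by every sofic approximation. It carries a continuous function $u:Z\to[0,1]$ which is uniformly distributed under every invariant probability measure.
\end{lemma}

\begin{proof}
Let $Z=\prod_{g\ne e}Z_g$, where
\[
Z_g=\{z\in\{1,2,3\}^G:z_h\ne z_{hg}\text{ for all }h\in G\}.
\]
The element $g$ fixes no point of $Z_g$, so $Z$ is free. A partial proper $3$-coloring of a graph of degree at most two always extends, so $Z$ is mixing. Coloring the cycles of $\sigma_n(g^{-1})$ and using (M3) and (M2), we see that every $\Sigma$ models $Z$.

A \emph{castle} is a finite partition $Z=\bigsqcup_j\bigsqcup_{g\in S_j}gB_j$ with $B_j$ clopen and $e\in S_j$. Its \emph{columns} are the sets $S_jb$ with $b\in B_j$. We claim that for any castle there is another one in which each column is a union of at least two old columns.

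Put $B=\bigcup B_j$ and $S=\bigcup S_j$. Choose $g_0\notin S$ and let $E=S^{-1}g_0\cup g_0^{-1}S$, so that $e\notin E$. Join $b\in B$ to the points of $B\cap Eb$. This graph has no isolated vertex, because the base of the column of $g_0b$ is a neighbor of $b$. By freeness, $B$ splits into finitely many clopen sets $P$ with $EP\cap P=\varnothing$. Run through the pairs $(P,g)$ with $g\in E$, and match $b\in P$ with $gb$ whenever both lie in $B$ and are still unmatched. The result is a maximal matching. Attach each unmatched vertex to the pair containing its first neighbor, for a fixed order on $E$, and merge the columns of each resulting group. All choices are locally constant, which proves the claim.

Starting from one-point columns, we obtain castles indexed by $k\ge0$ whose columns are nested and have at least $2^k$ points at stage $k$. Define locally constant functions $u_k$ inductively. On a column with $h$ points, $u_k$ takes each of the values $1/h,2/h,\dots,1$ once. The function $u_{k+1}$ ranks the points of a column according to $u_k$, with ties broken by a fixed order on the shape $S_j$.

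Let $t\in[0,1]$. In a column of stage $k$, the proportions of points with $u_k<t$ and with $u_k\le t$ both lie in $[t-2^{-k},t]$. The same holds in a union of such columns. Therefore $|u_{k+1}-u_k|\le2^{-k}$, and $\mu(u_k\le t)\in[t-2^{-k},t]$ for every invariant $\mu$. The uniform limit $u=\lim u_k$ is as required.
\end{proof}

\begin{proposition}\label{prop:weight}
Let $Y$ be a zero-dimensional $G$-space, and let $w:Y\to[0,\infty]$ be invariant and upper semicontinuous. There is a hard-core system $X$ such that, for every $\Sigma$,
\[
\mdim_\Sigma(X)=\sup_{\mu\in M_\Sigma(Y)}\int w\,d\mu .
\]
\end{proposition}

\begin{proof}
Let
\[
X=\{(y,z,x)\in Y\times Z\times[0,1]^{G\times\N}:x_{g,i}=0\text{ whenever }i>w(y)+u(g^{-1}z)\}.
\]
This set is closed because $w$ is upper semicontinuous. It is invariant and satisfies \eqref{eq:hc}.

Let $\lambda$ be an invariant measure on $Y\times Z$. Conditioning $\lambda$ on an event defined by $w$ gives another invariant measure. So under $\lambda$ the variable $u$ is uniform and independent of $w$, and
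\[
\int\lfloor w+u\rfloor\,d\lambda=\int w\,d\lambda .
\]
Since $\nu\le\lfloor w+u\rfloor$ on $X$, Theorem \ref{thm:formula} gives the upper bound.

Conversely, by (M2) each $\mu\in M_\Sigma(Y)$ lifts to some $\lambda\in M_\Sigma(Y\times Z)$. Setting all permitted coordinates equal to $1$ defines a Borel equivariant map $p:Y\times Z\to X$ with $\nu\circ p=\lfloor w+u\rfloor$. By Lemma \ref{lem:borel}, $p_*\lambda\in M_\Sigma(X)$. Hence $\mdim_\Sigma(X)\ge\int w\,d\mu$.
\end{proof}

\subsection{Making the system topologically mixing}

\begin{proposition}\label{prop:mixing}
Suppose that $G$ is nonamenable. For every hard-core system $X$ there is a free, topologically mixing hard-core system which has the same sofic mean dimension as $X$ for every $\Sigma$.
\end{proposition}

\begin{proof}
\emph{The construction.} By F\o lner's criterion there is a finite set $S\ni e$ with $|TS|\ge3|T|$ for all finite $T\subseteq G$. Let $\cW$ consist of the pairs $(\Delta,\theta)$ such that $\Delta\subseteq G$ and
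\[
\theta:(G\times\{0\})\cup(\Delta\times\{1\})\to G
\]
is injective with $\theta(g,i)\in gS$. We call the elements of the domain \emph{sources}. Recording the displacements $g^{-1}\theta(g,i)$ at the site $g$ makes $\cW$ a subshift over a finite alphabet. It has a fixed point, given by $\Delta=\varnothing$ and $\theta(g,0)=g$. By Hall's theorem it also has a point with $\Delta=G$. For any invariant probability measure $\mathbb P$ on $\cW$,
\[
1\ge\sum_{s\in S}\sum_{i=0}^1\mathbb P\bigl(\theta(s^{-1},i)=e\bigr)
=\sum_{s\in S}\sum_{i=0}^1\mathbb P\bigl(\theta(e,i)=s\bigr)
=1+\mathbb P(e\in\Delta).
\]
Thus $\Delta=\varnothing$ almost surely.

Put $\cA=Y\times[0,1]^\N$, and regard $X$ as a subshift of $\cA^G$ through $\xi_g=(g^{-1}y,(x_{g,i})_i)$. Choose finite sets $e\in F_1\subseteq F_2\subseteq\cdots$ with union $G$. Let $X'$ be the set of points $((\Delta_k,\theta_k)_k,\xi)\in\cW^\N\times\cA^G$ such that
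\[
\xi|_{gF_k}\text{ extends to a point of }X\qquad\text{for all }k\text{ and all }g\notin\Delta_k .
\]
Then $Z\times X'$ is a free hard-core system, with zero-dimensional part $Z\times\cW^\N\times Y^G$.

\emph{The mean dimension.} Every invariant measure on $Z\times X'$ has all $\Delta_k$ empty, so it is concentrated on $\{\xi\in X\}$. By Lemma \ref{lem:borel}, $M_\Sigma(Z\times X')$ projects into $M_\Sigma(X)$. The projection is onto by (M2), because the fixed point of $\cW$ embeds $X$ in $X'$. Theorem \ref{thm:formula} now gives $\mdim_\Sigma(Z\times X')=\mdim_\Sigma(X)$.

\emph{Mixing.} Since $Z$ is mixing, it suffices to treat $X'$. Fix $p,p'\in X'$, a nonempty finite set $A\subseteq G$ and $k_0\in\N$. For $g\in G$ put $p^1=p$, $p^2=gp'$, $A_1=A$ and $A_2=gA$. Let $R=(SS^{-1})^{4|A|}$. For all but finitely many $g$, the two sets $A_jR(S\cup F_{k_0})$ are disjoint. For such $g$ we construct a point of $X'$ which agrees with $p^j$ over $A_j$, for $j=1,2$, in the coordinate $\xi$ and in the first $k_0$ copies of $\cW$.

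Fix $k\le k_0$, and let $(\Delta^j,\theta^j)$ be the $k$th coordinate of $p^j$. Define
\[
\Delta_k=(\Delta^1\cap A_1R)\cup(\Delta^2\cap A_2R)\cup\bigl(G\setminus(A_1R\cup A_2R)\bigr).
\]
Let $\theta_k=\theta^j$ on the sources over $A_j$. This uses a set $U\subseteq A_1S\cup A_2S$ of at most $4|A|$ targets. We check Hall's condition for matching the remaining sources into $G\setminus U$.

Suppose that $T$ is a minimal finite set of remaining sources which violates the condition, and let $\bar T\subseteq G$ be its projection. Then
\[
3|\bar T|-|\bar TS\cap U|\le|\bar TS\setminus U|<|T|\le2|\bar T| .
\]
So $\bar TS$ meets $U$, and $|\bar T|<4|A|$. By minimality, $\bar T$ is connected for the relation $hS\cap h'S\ne\varnothing$. Hence $\bar T\subseteq A_jR$ for one $j$. But then $\theta^j$ injects $T$ into $\bar TS\setminus U$, a contradiction. Therefore $\theta_k$ extends to give $(\Delta_k,\theta_k)\in\cW$.

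For $k>k_0$ take a point of $\cW$ with $\Delta_k=G$. Let $\xi$ agree with $p^j$ over $A_jRF_{k_0}$, and choose it arbitrarily elsewhere. A site outside $\Delta_k$, with $k\le k_0$, lies in $A_jR\setminus\Delta^j$ for some $j$, so the condition at that site is inherited from $p^j$. The resulting point lies in $X'$.
\end{proof}

\section{Disjoint unions of sofic approximations}\label{sec4}

In this section $X$ is an arbitrary $G$-space. The function $D$ is only subadditive, so we do not compute the mean dimension of a disjoint union. We show instead that it varies continuously.

\begin{lemma}[Two parts]\label{lem:two}
Suppose that $\Sigma=(\sigma_n)$ and $\Sigma'=(\sigma'_n)$ both model $X$, and that $|V_n|/|V'_n|\to a/b$ with $a,b>0$. Put $m=\mdim_\Sigma(X)$ and $m'=\mdim_{\Sigma'}(X)$. Then
\[
\max(am,bm')\le(a+b)\mdim_{(\sigma_n\sqcup\sigma'_n)}(X)\le am+bm' .
\]
\end{lemma}

\begin{proof}
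There is a constant $C$, depending only on $a/b$, such that for large $n$
\begin{align*}
\Map(F,\delta,\sigma_n)\times\Map(F,\delta,\sigma'_n)
&\subseteq\Map(F,\delta,\sigma_n\sqcup\sigma'_n)\\
&\subseteq\Map(F,C\delta,\sigma_n)\times\Map(F,C\delta,\sigma'_n).
\end{align*}
All these sets are eventually nonempty. Apply Lemma \ref{lem:LW}(i).
\end{proof}

Put $\bar D_\infty(\cU,F,\delta,\sigma)=\inf_{l\ge1}\bar D(\cU,F,\delta,l\sigma)$.

\begin{lemma}[Many copies]\label{lem:copies}
Let $0<\eta<1$, and suppose that $\Map(F,\eta\delta/2,\sigma)\ne\varnothing$. Then
\[
\limsup_{k\to\infty}\bar D(\cU,F,\eta\delta/2,k\sigma)
\le\bar D_\infty(\cU,F,\delta,\sigma)+\eta^2|F|(D(\cU)+1).
\]
\end{lemma}

\begin{proof}
Fix $l$, and let $\tau=l\sigma$ act on $W$. By Lemma \ref{lem:LW} there are $\cU^W$-compatible maps into polyhedra
\[
f_0:\Map(F,\delta,\tau)\to K_0,\qquad f_1:X^W\to K_1,
\]
with $\dim K_0\le|W|\bar D(\cU,F,\delta,\tau)$ and $\dim K_1\le|W|D(\cU)$. Let $r(\varphi)=\max_{s\in F}\rho_2(\varphi\circ\tau(s),s\varphi)$. Choose a continuous $t:X^W\to[0,1]$ which is $0$ where $r\le\delta/2$ and $1$ where $r\ge\delta$. Then $f=(1-t)f_0+tf_1$ is a $\cU^W$-compatible map from $X^W$ to the join $K_0*K_1$.

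If $(\varphi_1,\dots,\varphi_q)\in\Map(F,\eta\delta/2,q\tau)$, then $\sum_jr(\varphi_j)^2\le q|F|\eta^2\delta^2/4$. So $f(\varphi_j)\in K_0$ for all but at most $q\eta^2|F|$ indices $j$. Since $\dim(K_0*K_1)=\dim K_0+\dim K_1+1$, the map $f\times\dots\times f$ shows that
\[
\bar D(\cU,F,\eta\delta/2,ql\sigma)\le\bar D(\cU,F,\delta,l\sigma)+\eta^2|F|(D(\cU)+1).
\]
For general $k$ take $q=\lceil k/l\rceil$. Placing a fixed microstate on each extra copy embeds $\Map(F,\eta\delta/2,k\sigma)$ in $\Map(F,\eta\delta/2,ql\sigma)$, and $ql/k\to1$. Finally take the infimum over $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Assume $\Spec(X)\ne\varnothing$. Choose approximations $\Sigma^i$ whose values tend to $\sup\Spec(X)$. Discard finitely many terms of $\Sigma^i$, so that the remaining ones have at least $i$ points and satisfy the first $i$ sofic conditions up to a proportion $1/i$. Any enumeration of all remaining terms is a sofic approximation whose value is at least that of each $\Sigma^i$. So the supremum is attained.

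Now let $a<c<b<\infty$ with $a,b\in\Spec(X)$. We show that $c\in\Spec(X)$. For the approximation with value $b$, fix a cover whose mean dimension exceeds $c$. Passing to diagonal subsequences, we obtain $\Sigma=(\sigma_n)$ and $\Sigma'=(\sigma'_n)$ which both model $X$ and satisfy
\[
\mdim_\Sigma(X)<c<\mdim_{\Sigma'}(X)<\infty .
\]

Enumerate the tuples $(\cU,F,\delta,\eta)$ in which $\cU$ belongs to a fixed cofinal sequence of covers and $\delta,\eta\in(0,1)$ are rational. By Lemma \ref{lem:copies} there are integers $\kappa(m)\ge1$ such that
\[
\bar D(\cU,F,\eta\delta/2,k\sigma_m)\le\bar D_\infty(\cU,F,\delta,\sigma_m)+\eta^2|F|(D(\cU)+1)+1/m
\]
for all $k\ge\kappa(m)$ and for each of the first $m$ tuples with $\Map(F,\eta\delta/2,\sigma_m)\ne\varnothing$. Choose $m_n\to\infty$ so slowly that
\[
\kappa(m_n)|V_{m_n}|=o\bigl(\min(|V_n|,|V'_n|)\bigr).
\]
Whenever $k_n\ge\kappa(m_n)$ for large $n$, the approximation $(k_n\sigma_{m_n})$ models $X$ and has mean dimension
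\[
s=\sup_\cU\inf_{F,\delta}\limsup_{n\to\infty}\bar D_\infty(\cU,F,\delta,\sigma_{m_n}).
\]
Indeed, the lower bound is the definition of $\bar D_\infty$, and the upper bound follows from the choice of $\kappa$ on letting $\eta\downarrow0$. Note that $s$ does not depend on $(k_n)$, and that $0\le s\le\mdim_\Sigma(X)$. In particular $s\in\Spec(X)$.

For $t\ge0$ put
\[
\Sigma_t=\bigl(\sigma_n\sqcup\lfloor t|V_n|/|V_{m_n}|\rfloor\,\sigma_{m_n}\bigr),
\qquad g(t)=(1+t)\mdim_{\Sigma_t}(X).
\]
If $t<t'$, then for large $n$ the $n$th term of $\Sigma_{t'}$ is obtained from that of $\Sigma_t$ by adding at least $\kappa(m_n)$ copies of $\sigma_{m_n}$. Lemma \ref{lem:two} gives
\[
g(t)\le g(t')\le g(t)+(t'-t)s,\qquad ts\le g(t)\le g(0)+ts .
\]
Thus $t\mapsto\mdim_{\Sigma_t}(X)$ is continuous, starts at $\mdim_\Sigma(X)$, and tends to $s$ as $t\to\infty$. So $\Spec(X)$ contains the segment between $\mdim_\Sigma(X)$ and $s$. Adding copies of $\sigma_{m_n}$ to $\sigma'_n$ in the same way, we see that it contains the segment between $\mdim_{\Sigma'}(X)$ and $s$. One of the two segments contains $c$.
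\end{proof}

\section{Sofic approximations with prescribed finite factors}\label{sec5}

\begin{definition}
Let $H\le G$, and let $Q$ be a finite $H$-set. Adjoin to $Q$ a fixed point $*$. A sequence $\ell_n:V_n\to Q\sqcup\{*\}$ is \emph{almost equivariant} if, for each $h\in H$, we have $\ell_n(\sigma_n(h)v)=h\ell_n(v)$ for almost all $v$. We say that $\Sigma$ \emph{covers} $Q$ if some such sequence takes values in $Q$. It \emph{avoids} $Q$ if every such sequence equals $*$ for almost all $v$.

Given finite $H$-sets $Q_1,Q_2,\dots$, a set $J\subseteq\N$ is \emph{attained} if some sofic approximation of $G$ covers $Q_j$ for all $j\in J$ and avoids $Q_j$ for all $j\notin J$.
\end{definition}

Suppose that $H$ has a finite symmetric generating set $S$. A finite $H$-set $O$ is a \emph{$\kappa$-expander} if $|\{(a,s)\in A\times S:sa\notin A\}|\ge\kappa|A|$ for all $A\subseteq O$ with $|A|\le|O|/2$. Property $(\tau)$ with respect to a chain $(N_n)$ means that the quotients by the $N_n$ are $\kappa$-expanders for one $\kappa>0$. The following lemma is a simple form of the rigidity in \cite{AE}.

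\begin{lemma}\label{lem:avoid}
Suppose that each $\sigma_n|_H$ is a homomorphism. Suppose also that there is $\kappa>0$ such that, for large $n$, every $H$-orbit in $V_n\times Q$ is a $\kappa$-expander whose projection to $V_n$ is not injective. Then $\Sigma$ avoids $Q$.
\end{lemma}

\begin{proof}
Let $(\ell_n)$ be almost equivariant, and put $A_n=\{(v,\ell_n(v)):\ell_n(v)\in Q\}$. The nonempty fibers of an orbit $O$ over $V_n$ have a common size, which is at least two. So $|A_n\cap O|\le|O|/2$. Summing the expansion inequality over all orbits gives
\[
\kappa|A_n|\le|\{(v,s)\in V_n\times S:\ell_n(\sigma_n(s)v)\ne s\ell_n(v)\}|=o(|V_n|).\qedhere
\]
\end{proof}

For free products we need a version of the amalgamation construction of Elek and Szab\'o \cite{ES} and P\u aunescu \cite{Pau} which keeps track of one factor.

\begin{lemma}\label{lem:extend}
Let $L=A*_CH$, where $A$ and $H$ are countable sofic groups and $C$ is finite or infinite cyclic. For every sofic approximation $(\tau_n)$ of $H$, there is a sofic approximation of $L$ whose restriction to $H$ has the form $(k_n\tau_n)$.
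\end{lemma}

\begin{proof}
Take a sofic approximation $(\alpha_n)$ of $A$. After passing to multiples, $\alpha_n$ and $\tau_n$ act on the same set $U_n$. Apart from $o(|U_n|)$ points, each of the two restrictions to $C$ splits $U_n$ into \emph{blocks}. For finite $C$ these are the free orbits. For $C\cong\Z$ they are arcs of length $l_n$ in the cycles of a generator, where $l_n\to\infty$ slowly. Matching the two systems of blocks and conjugating $\alpha_n$, we may assume that $\alpha_n(c)u=\tau_n(c)u$ for each $c\in C$ and almost all $u$.

Regard the leftover points as one-point blocks, and abbreviate $\alpha_n(a)u$ and $\tau_n(h)u$ to $au$ and $hu$. If $l_n$ grows slowly enough, then for each $g\in A\cup H$ and almost all $u$, the points $u$ and $gu$ lie in the same block exactly when $g\in C$.

Let $R_n$ be a finite quotient of the free group on the set of blocks in which all nontrivial reduced words of length at most $n$ survive. Let $\lambda(u)\in R_n$ be the generator given by the block of $u$. On $U_n\times R_n$ put
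\[
h(u,r)=(hu,r),\qquad a(u,r)=(au,\lambda(au)^{-1}\lambda(u)r)\qquad(h\in H,\ a\in A).
\]
Both rules are asymptotically multiplicative, and they agree on each element of $C$ at almost all points. Choosing a word for each element of $L\setminus H$, we obtain an asymptotically multiplicative sequence of models of $L$ which restricts to multiples of $\tau_n$.

An element of $L\setminus H$ has the form $h_ma_m\cdots h_1a_1h_0$, where $m\ge1$, $a_i\in A\setminus C$, $h_i\in H$, and $h_1,\dots,h_{m-1}\notin C$. Put $u_1=h_0u$ and $u_{i+1}=h_ia_iu_i$. For almost all $u$, this element multiplies $r$ by
\[
\lambda(a_mu_m)^{-1}\lambda(u_m)\cdots\lambda(a_1u_1)^{-1}\lambda(u_1),
\]
and consecutive letters come from different blocks. The word is then reduced, so it is nontrivial in $R_n$ when $n\ge2m$. Hence the sequence is asymptotically free.
\end{proof}

For linear groups we use the following theorem. Here $\pi_q$ is reduction modulo $q$. The first assertion is \cite[Theorem 1]{SV}. The second is a consequence of Nori's strong approximation theorem, recorded at the beginning of \cite[Section 3]{SV}.

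\begin{theorem}[Salehi Golsefidy--Varj\'u; Nori]\label{thm:SV}
Let $H\le\GL_d(\Z[1/q_0])$ be finitely generated, with connected perfect Zariski closure. Then there is $\kappa>0$ such that $\pi_q(H)$ is a $\kappa$-expander for all square-free $q$ coprime to $q_0$. If all prime factors of such a $q$ are sufficiently large, then $\pi_q(H)=\prod_{p\mid q}\pi_p(H)$.
\end{theorem}

\begin{proposition}\label{prop:attained}
In cases \textup{(a)} and \textup{(b)} of Theorem \ref{thm:main}, there are a subgroup $H\le G$ and finite $H$-sets $Q_1,Q_2,\dots$ for which every finite $J\subseteq\N$ is attained. In case \textup{(c)} there are such data for which $\{1,\dots,k\}$ is attained for every $k\ge0$. In cases \textup{(a)} and \textup{(c)} the approximations are homomorphic.
\end{proposition}

\begin{proof}
\emph{Case} (a). By restriction of scalars we may assume $G\le\GL_d(\Z[1/q_0])$. Among the finitely generated nonamenable subgroups of $G$, choose $H$ whose Zariski closure $\mathbf H$ has least dimension. Passing to a subgroup of finite index, we may assume that $\mathbf H$ is connected. The group $[H,H]$ is nonamenable, so it contains a finitely generated nonamenable subgroup. Minimality forces $[\mathbf H,\mathbf H]=\mathbf H$, and Theorem \ref{thm:SV} applies.

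Let $p_1<p_2<\cdots$ be the sufficiently large primes, and put $Q_j=\pi_{p_j}(H)$, so that $|Q_j|\ge2$. Given a finite set $J$, for large $n$ let $q_n=p_n\prod_{j\in J}p_j$, and let $G$ act on $V_n=\pi_{q_n}(G)$ by translation. Each $g\ne e$ survives modulo all large primes, so this is a sofic approximation.

If $j\in J$, then $V_n$ maps onto $\pi_{p_j}(G)$, which as an $H$-set is a union of copies of $Q_j$. So $Q_j$ is covered. If $j\notin J$ and $n>j$, then every $H$-orbit in $V_n\times Q_j$ is a copy of $\pi_{q_np_j}(H)=\pi_{q_n}(H)\times Q_j$. It is a $\kappa$-expander, and its projection to $V_n$ is $|Q_j|$-to-one. By Lemma \ref{lem:avoid}, $Q_j$ is avoided.

\emph{Case} (b). A group with more than two elements contains either a cyclic subgroup with more than two elements or a copy of $(\Z/2\Z)^2$. So there are nontrivial subgroups $A_0\le A$ and $B_0\le B$, each finite or infinite cyclic, and not both of order two. The group $G_0=A_0*B_0$ is finitely generated, virtually free and nonamenable. It embeds in some $\GL_d(\Z)$, so case (a) applies to it.

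Since $G=(A*_{A_0}G_0)*_{B_0}B$, two applications of Lemma \ref{lem:extend} extend multiples of the approximations from case (a) to $G$. Covering and the hypotheses of Lemma \ref{lem:avoid} are both preserved when models are replaced by multiples.

\emph{Case} (c). Write the chain as $G=N_0\supsetneq N_1\supsetneq\cdots$. Take $H=G$ and $Q_j=G/N_j$. Let $K=\varprojlim G/N_n$, with Haar measure $\lambda$, and let $K_n$ be the kernel of $K\to G/N_n$.

For $g\in G\setminus\{e\}$ and $x\in K$, the centralizer of $x^{-1}gx$ in $K$ has infinite index, so it is null. By Fubini's theorem, almost every $y\in K$ satisfies
\begin{equation}\label{eq:null}
\lambda\{x\in K:x^{-1}gx\text{ commutes with }y\}=0\qquad\text{for all }g\in G\setminus\{e\}.
\end{equation}
Given $k\ge0$, choose such a $y$ in the nonempty open set $K_k\setminus K_{k+1}$, and let $V_n=K/\langle y\rangle K_n$. The proportion of points of $V_n$ fixed by $g\ne e$ is $\lambda\{x:x^{-1}gx\in\langle y\rangle K_n\}$. It decreases to $\lambda\{x:x^{-1}gx\in\overline{\langle y\rangle}\}$, which is zero by \eqref{eq:null}. So these actions form a sofic approximation.

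For $j\le k\le n$, the set $V_n$ maps equivariantly onto $Q_j$. For $k<j\le n$, each orbit in $V_n\times Q_j$ is an equivariant image of $G/N_n$, so it is a $\kappa$-expander. Here $G$-orbits and $K$-orbits coincide. Every point of $V_n$ is fixed by a conjugate of $y$, which fixes no point of $Q_j$. Hence no orbit projects injectively, and Lemma \ref{lem:avoid} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $b=\max\Omega$ and $I=\Omega\cap[0,\infty)$. Choose a sequence $(c_k)_{k\ge0}$ with convex hull $I$; if $I=\varnothing$, take $c_k=\infty$. If $\Omega$ has a least element, choose $(c_k)$ nondecreasing and put
\[
J_k=\{1,\dots,k\},\qquad J_\infty=\N .
\]
Otherwise put
\[
J_k=\{2,4,\dots,2k\}\cup\{2k+1\},\qquad J_\infty=2\N .
\]
Set $c_\infty=b$. In both cases $J_k\to J_\infty$ in $\{0,1\}^\N$, and $J_l\subseteq J_k$ implies $c_l\le c_k$.

Take $H$ and $(Q_j)$ from Proposition \ref{prop:attained}, and let
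\[
T_j=\{y\in Q_j^G:y_{gh}=h^{-1}y_g\text{ for all }g\in G,\ h\in H\}.
\]
Adjoin to each $T_j$ an isolated fixed point $*$. For $y=(y^j)_j\in\prod_j(T_j\sqcup\{*\})$ put $J(y)=\{j:y^j\ne*\}$. This map is continuous and invariant. Let $Y$ be the closed set on which $J(y)=J_k$ for some $0\le k\le\infty$, and define $w(y)=c_k$ there. The function $w$ is upper semicontinuous because $c_\infty=\max\Omega$. Propositions \ref{prop:weight} and \ref{prop:mixing} give a free, topologically mixing hard-core system $X$ with
\[
\mdim_\Sigma(X)=\sup_{\mu\in M_\Sigma(Y)}\int w\,d\mu\qquad\text{for all }\Sigma .
\]
(In case (c), $G$ is nonamenable, since a F\o lner set would inject into $G/N_n$ for large $n$ and violate expansion.)

\emph{Every point of $\Omega$ occurs.} If $\Sigma$ covers $Q_j$, it models $T_j$ by (M3). So if $\Sigma$ covers $Q_j$ for all $j\in J_k$, it models $\{y:J(y)=J_k\}$ by (M2), and $\mdim_\Sigma(X)\ge c_k$. On the other hand, for any microstate sequence of $Y$, the labels $v\mapsto\varphi_n(v)^j_e$ are almost equivariant. Here the label is $*$ when $\varphi_n(v)^j=*$ or $\varphi_n$ is undefined. So if $\Sigma$ avoids $Q_j$, then $j\notin J(y)$ almost surely for every $\mu\in M_\Sigma(Y)$.

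It follows that an approximation $\Sigma_k$ attaining $J_k$, with $k<\infty$, has value exactly $c_k$. A diagonal sequence of sufficiently late terms of the $\Sigma_k$ covers every $Q_j$ with $j\in J_\infty$, so it has value $b$. Theorem \ref{thm:shape} now gives $\Spec(X)\supseteq I\cup\{b\}=\Omega$. Its proof uses only subsequences and disjoint unions, so in cases (a) and (c) all these values come from homomorphic approximations.

\emph{No other nonnegative value occurs.} Let $m=\mdim_\Sigma(X)\ge0$. If $m=\infty$, then $m=b$, since $w\le b$. Suppose $m<\infty$. For each $\mu\in M_\Sigma(Y)$, the function $w$ is integrable and almost surely takes values in the interval $I$. Hence $\int w\,d\mu\in I$. If $I$ is unbounded, this already gives $m\in I$. Otherwise $\min(w,\sup I)$ is bounded and upper semicontinuous, and has the same integrals as $w$. The supremum over the compact set $M_\Sigma(Y)$ is then attained, and again $m\in I$.

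Finally, if $\Omega$ has a least element, then $J_0=\varnothing$ and $Y$ has a fixed point. So $M_\Sigma(Y)$ is never empty, and $-\infty$ does not occur.
\end{proof}

\section{A nonamenable group with no dependence for hard-core systems}\label{sec6}

We use two results on $\SL_d(\Z)$. The first is the congruence subgroup property \cite{BLS}: for $d\ge3$, every action of $\SL_d(\Z)$ on a finite set factors through some $\SL_d(\Z/m\Z)$. The second is the following.

\begin{theorem}[Flexible stability \cite{St}]\label{thm:stable}
Let $d\ge6$, and let $(\sigma_n)$ be a sofic approximation of $\SL_d(\Z)$ on sets $V_n$. There are finite sets $V_n^+\supseteq V_n$ with $|V_n^+|/|V_n|\to1$ and homomorphisms $\tau_n:\SL_d(\Z)\to\Sym(V_n^+)$ such that $\tau_n(g)v=\sigma_n(g)v$ for each $g$ and almost all $v$.
\end{theorem}

Our group is a direct limit of groups $\Gamma_i=\SL_{d_i}(\Z)$, $i\ge2$, where $d_2=6$ and every $d_i$ is even. The embeddings force each almost free finite action of $\Gamma_{i+1}$ to nearly cover a large finite quotient of $\Gamma_i$.

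Given $\Gamma_i$, put
\[
C_i=\SL_{d_i}(\Z/i!\Z)\times\Z/i!\Z,\qquad k_i=i|C_i| ,
\]
and define $\chi_i:\Gamma_i\to C_i$ by $\chi_i(g)=(g\bmod i!,\,0)$. In the free product $C_i*\langle t\rangle$, with $t$ of infinite order, write $c_a=t^act^{-a}$. This group is residually finite. So it has a finite quotient $\Phi_i$, containing $C_i$, in which
\begin{equation}\label{eq:comm}
[c_a,c_b]\ne e\qquad(c\in C_i\setminus\{e\},\ 0\le a<b<k_i).
\end{equation}
Two copies of the regular representation embed $\Phi_i$ in $\SL_{2|\Phi_i|}(\Z)$. Set $d_{i+1}=k_id_i+2|\Phi_i|$. Then $\Gamma_{i+1}$ contains the block diagonal subgroup
\[
H_0\times\dots\times H_{k_i-1}\times\Phi_i,\qquad H_a\cong\Gamma_i .
\]
Embed $\Gamma_i$ in $\Gamma_{i+1}$ by
\[
\iota_i(g)=(g,e,\dots,e,\chi_i(g)),
\]
and let $G$ be the direct limit. It is an increasing union of residually finite groups, so it is sofic. It contains $\SL_6(\Z)$, and hence $F_2$.

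The next proof uses a commutator trick familiar from the study of invariant random subgroups.

\begin{lemma}\label{lem:force}
Let $\Gamma_{i+1}$ act on a finite set $V$, and let $\eta$ be the proportion of points with nontrivial stabilizer in $\Phi_i$. There are an $\iota_i(\Gamma_i)$-invariant set $V'\subseteq V$ with $|V'|\ge(1-1/i-\eta|C_i|)|V|$ and a map $\ell:V'\to C_i$ with fibers of equal size such that
\[
\ell(\iota_i(g)v)=\chi_i(g)\ell(v)\qquad(g\in\Gamma_i,\ v\in V').
\]
\end{lemma}

\begin{proof}
Fix $c\in C_i\setminus\{e\}$, and put $E_a(c)=\{v:c_av\in H_av\}$. Consider the matrix which permutes the first $k_i$ blocks cyclically and equals $t$ on the last block. It lies in $\Gamma_{i+1}$ because $d_i$ is even. Its $a$th power conjugates $(H_0,c)$ to $(H_a,c_a)$, so all the sets $E_a(c)$ have the same size.

Suppose $v\in E_a(c)\cap E_b(c)$ with $a\ne b$. Then $v$ is fixed by $hc_a$ and $h'c_b$ for some $h\in H_a$ and $h'\in H_b$. It is therefore fixed by their commutator $[c_a,c_b]$, which is a nontrivial element of $\Phi_i$ by \eqref{eq:comm}. Thus the sets $E_a(c)$ are disjoint outside a set of $\eta|V|$ points, and $|E_0(c)|\le(1/k_i+\eta)|V|$.

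Let $V'=V\setminus\bigcup_{c\ne e}E_0(c)$. This set has the required size and is invariant under $H_0\times C_i$. The group $C_i$ acts freely on the set of $H_0$-orbits in $V'$. Hence there is an $H_0$-invariant, $C_i$-equivariant map $\ell:V'\to C_i$, and any such map has the stated properties.
\end{proof}

\begin{proposition}\label{prop:all}
Let $\Sigma$ be a sofic approximation of $G$. Let $W$ be a nonempty finite $\Gamma_j$-set, $F\subseteq\Gamma_j$ a finite set and $\varepsilon>0$. For all large $n$ there is a map $\lambda_n:V_n\to W$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item the image of the uniform measure is within $\varepsilon$ of uniform in total variation;
\item $\lambda_n(\sigma_n(g)v)=g\lambda_n(v)$ for all $g\in F$, outside a set of at most $\varepsilon|V_n|$ points $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $i\ge\max(j,|W|,4/\varepsilon)$ such that the action on $W$ factors through reduction modulo $i!$. The image of $g\in\Gamma_j$ in $\Gamma_i$ is block diagonal with first block $g$. So the action on $W$ also factors through $Q=\chi_i(\Gamma_j)\le C_i$.

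As a $\Gamma_j$-set, $C_i$ consists of $[C_i:Q]$ copies of $Q$, and this number is divisible by $i!$, hence by $|W|$. The map $Q\times W\to W$, $(q,w)\mapsto qw$, sends $|W|$ copies of $Q$ equivariantly onto $W$ with equal fibers. So there is a $\Gamma_j$-equivariant map $C_i\to W$ with equal fibers.

Apply Theorem \ref{thm:stable} to $\Sigma|_{\Gamma_{i+1}}$, and then Lemma \ref{lem:force} to the actions on $V_n^+$. Here $\eta\to0$, because $\Phi_i$ is finite and the actions are asymptotically free. Compose $\ell$ with the map $C_i\to W$, restrict to $V_n\cap V'$, and extend arbitrarily to $V_n$. The errors in (i) and (ii) are at most $1/i+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $\Sigma$ and $\Sigma'$ be sofic approximations of $G$, and let $\mu\in M_{\Sigma'}(X)$. Fix a finite set $F\subseteq G$, a number $\delta>0$ and an open neighborhood $O$ of $\mu$. Choose $j$ with $F\subseteq\Gamma_j$.

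Apply Theorem \ref{thm:stable} to $\Sigma'|_{\Gamma_j}$, and extend a late term of a microstate sequence for $\mu$ arbitrarily to the added points. This gives a finite $\Gamma_j$-set $W$ and a map $\psi:W\to X$ with
\[
\mu_\psi\in O,\qquad\rho_2(\psi\circ g,g\psi)<\delta\quad(g\in F).
\]
Take $\lambda_n$ from Proposition \ref{prop:all} with $\varepsilon$ small enough. For all large $n$, the map $\psi\circ\lambda_n$ lies in $\Map(F,\delta,\sigma_n)$ and has empirical measure in $O$. A diagonal argument gives $\mu\in M_\Sigma(X)$.

By symmetry $M_\Sigma(X)=M_{\Sigma'}(X)$. The assertion about hard-core systems follows from Theorem \ref{thm:formula}.
\end{proof}

\end{document}
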